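\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\G}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\Fb}{\overline F}
\newcommand{\calo}{\mathscr O}
\newcommand{\cale}{\mathscr E}
\newcommand{\calh}{\mathscr H}
\newcommand{\calp}{\mathscr P}
\newcommand{\calr}{\mathscr R}
\newcommand{\gota}{\mathfrak a}
\newcommand{\gotf}{\mathfrak f}
\newcommand{\gotl}{\mathfrak l}
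\newcommand{\gotm}{\mathfrak m}
\newcommand{\gotn}{\mathfrak n}
\newcommand{\gotp}{\mathfrak p}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\pr}{pr}
\newcommand{\proofstep}[1]{\par\medskip\noindent\emph{#1.}\ }
\numberwithin{equation}{section}

\title{Independence of CM points on Drinfeld modular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G09; 11G18, 11G05}

\begin{document}

\begin{abstract}
We describe the linear relations among the images of separable CM points of
Drinfeld modular curves in tori and abelian varieties: every relation of given
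length holds identically on one of finitely many special subvarieties. This
gives, over any global function field, the analogues of theorems of
Buium--Poonen and Pila--Tsimerman. We deduce that, with finitely many
exceptions, Drinfeld--Heegner points with distinct CM fields are linearly
independent, which removes the class number hypothesis from a theorem of
Wei--Yu. We also prove a finiteness theorem for multiplicative relations among
Drinfeld singular moduli. The proof reduces a relation modulo a fixed power of
the characteristic, and so turns infinitely many algebraic conditions into
finitely many differential equations.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\medskip
\noindent\textbf{Linear relations among CM points.}\quad
A modular parametrization sends CM points to an elliptic curve, and the
$j$-invariant sends them to the multiplicative group. The Zilber--Pink
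philosophy predicts that, with finitely many exceptions, $n$ such images
satisfy only those linear relations which have a geometric explanation. For
one fixed relation this is a case of the Andr\'e--Oort conjecture. The
difficulty is that the coefficients are unbounded, so that one has to treat
infinitely many subvarieties, of unbounded degree, at once. In characteristic
zero the prediction was confirmed by Pila and Tsimerman \cite{pt1,pt2}, after
work of Rosen--Silverman \cite{rs}, Buium--Poonen \cite{bp1} and K\"uhne
\cite{kuhne}.

The same question arises over a global function field, where an elliptic curve
with a place of split multiplicative reduction is parametrized by a Drinfeld
modular curve \cite{drinfeld,gr}. To our knowledge, independence was known
there only for Heegner points with distinct CM fields and under a hypothesis
on their class numbers \cite{wy}. We prove the general statement.

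\medskip
\noindent\textbf{Main results.}\quad
Let $F$ be a global function field of characteristic $p$, let $\infty$ be a
place of $F$, and let $A$ be the ring of functions regular away from $\infty$.
Drinfeld modules are $A$-modules of rank $2$ and generic characteristic.
\emph{Throughout, the CM field of a CM point is required to be separable over
$F$.} This is automatic for odd $p$, and for $p=2$ it excludes only the field
$F^{1/2}$.

Let $f\colon V\to X_1\times\dots\times X_n$ be a morphism with finite fibers
from a variety over $\Fb$ to a product of Drinfeld modular curves. We call
$v\in V$ a \emph{CM point} if all coordinates of $f(v)$ are CM. We call an
irreducible closed $W\subseteq V$ \emph{special} if the closure of $f(W)$ is
special in the usual sense, recalled below.

\begin{mainthm}\label{A}
Let $V$ be as above, let $G$ be the product of a torus and an abelian variety
over $\Fb$, let $\varphi\colon V\to G$ be a morphism, and let
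$\Xi\subset G(\Fb)$ be a subgroup of finite rank. There are finitely many
special subvarieties $W_1,\dots,W_r$ of $V$ with the following property. If
$v\in V$ is a CM point and $B\subseteq G$ is an algebraic subgroup with
$\varphi(v)\in\Xi+B$, then for some $i$
\[
v\in W_i\qquad\text{and}\qquad\varphi(W_i)\subseteq\varphi(v)+B.
\]
\end{mainthm}

The point is that the $W_i$ do not depend on $B$. Unlike in the Mordell--Lang
theorem in characteristic $p$, isotrivial groups need no separate treatment.
The maps $f$ and $\varphi$ may be inseparable. For powers of a curve we obtain
the following, where $V$ plays the role of a correspondence between $X$ and $G$.

\begin{mainthm}\label{B}
Let $V$ be an irreducible curve over $\Fb$, with nonconstant morphisms
$f\colon V\to X$ to a Drinfeld modular curve and $\varphi\colon V\to G$ to a
semiabelian variety.
\begin{enumerate}
\item For every $n\ge1$ and every subgroup $\Xi\subset G(\Fb)$ of finite rank
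there are a finite set $\Sigma\subset V$ and a number $M$ with the following
property. If $v_1,\dots,v_n\notin\Sigma$ are CM points, no two of whose
Drinfeld modules are linked by an isogeny of degree at most $M$, then
$\varphi(v_1),\dots,\varphi(v_n)$ are $\Z$-linearly independent modulo $\Xi$.
\item There is a constant $c$ such that a subgroup of $G(\Fb)$ of rank $r$
contains the images of at most $c^{\,r+1}$ CM points.
\end{enumerate}
\end{mainthm}

For Heegner points with distinct CM fields, the exceptional set can be chosen
independently of $n$. Let $Y_0(\gota)$ be the coarse moduli curve over $F$ of
cyclic $\gota$-isogenies, where $\gota$ is a nonzero ideal of $A$.

\begin{mainthm}\label{C}
Let $\cale$ be an elliptic curve over $F$, and let
$\varphi\colon Y_0(\gota)\to\cale$ be an $F$-morphism which is nonconstant on
each geometric component. There is a finite set $\Sigma$ such that any family
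of CM points outside $\Sigma$ with pairwise distinct CM fields has
$\Z$-linearly independent images in $\cale(\Fb)$.
\end{mainthm}

For $A=\F_q[T]$, a \emph{singular modulus} is the $j$-invariant of a CM point.
In this case no relation has a geometric explanation, and we obtain
finiteness.

\begin{mainthm}\label{D}
Let $A=\F_q[T]$, let $n\ge1$, and let $\Xi\subset\Fb^\times$ have finite rank.
Only finitely many $n$-tuples of distinct nonzero singular moduli
$j_1,\dots,j_n$ satisfy
\[
j_1^{m_1}\cdots j_n^{m_n}\in\Xi
\]
for some integers $m_1,\dots,m_n$, all nonzero.
\end{mainthm}

\medskip
\noindent\textbf{Organization.}\quad
Section~2 collects the tools. Its first part concerns jets, and shows that
divisibility by $p^e$ in a semiabelian variety imposes a nontrivial
differential equation (Lemma~\ref{l:group}). Its second part contains the
estimates and density statements that we need on Drinfeld modular curves.

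Section~3 has three parts. The first shows that the CM solutions of a
nontrivial differential equation are not Zariski dense
(Corollary~\ref{c:jets}). The second reduces all linear relations to finitely
many such equations (Proposition~\ref{p:descent}). The third proves
Theorems~\ref{A}--\ref{D}.

\medskip
\noindent\textbf{Comparison with the classical strategy.}\quad
In \cite{pt1,pt2} the exponential map of $G$ linearizes a relation, and its
integer coefficients are counted together with the CM points. Over $\C_\infty$
a torus or an abelian variety has no exponential map. We use instead that CM
points are rational over the separable closure $L$ of $F$, and that $G(L)$ is
very far from being $p$-divisible. Modulo $p^eG(L)$ only finitely many
relations remain, and each gives a closed condition on jets. The exponent $e$
has to be chosen so that none of the relations becomes trivial. This is done
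with Chevalley's lemma and a finiteness theorem of Lenstra, Oort and Zarhin
\cite{loz}.

We then intersect the resulting subvariety of the jet space with its Hecke
translates, using the small split primes supplied by the Riemann hypothesis
for curves. We keep track of the branch of the Hecke correspondence along
which Frobenius moves a CM point. Going once around the Frobenius orbit
produces a local symmetry of infinite order, and this symmetry takes the place
of a functional transcendence theorem (Lemma~\ref{l:curve}).

\medskip
\noindent\textbf{Earlier works.}\quad
Wei and Yu \cite{wy}, following \cite{rs}, proved the independence in
Theorem~\ref{C} for maximal orders whose class numbers have large
prime-to-$2p$ part. Breuer \cite{breuer1,breuer2} proved the Andr\'e--Oort
conjecture for products of Drinfeld modular curves in odd characteristic, and
applied it to the nontriviality of higher Heegner points. For singular moduli,
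\cite{aabp} studies the equation $j_1j_2=\gamma$ and singular units.

The use of jets in problems of Mordell--Lang type goes back to Buium
\cite{buium}, and reduction modulo $p^eG(L)$ to Abramovich--Voloch \cite{av};
see also \cite{hrushovski}. Buium and Poonen \cite{bp2} used arithmetic
differential equations to study relations among canonical lifts. The
intersection with Hecke translates and the monodromy argument in
Proposition~\ref{p:enlarge} adapt Edixhoven's method \cite{edixhoven}, and the
idea of enlarging a special subvariety is that of \cite{ky}. The second half
of Lemma~\ref{l:curve} follows the commensurator argument of Binyamini,
Novikov and Saettone \cite[Section~3.1]{bns}. Lemma~\ref{l:tree} adapts an
argument of \cite{pt1}.

\medskip
\noindent\textbf{Future directions.}\quad
We do not treat the CM field $F^{1/2}$ in characteristic $2$, in which no
prime splits, nor the isogeny classes of non-CM points, which \cite{pt2}
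includes in characteristic zero. We have not made the constants explicit. The
descent in Section~\ref{s:descent} is not specific to curves, so an extension
to Drinfeld modular varieties of higher rank would mainly require an analogue
of Corollary~\ref{c:jets}.

\medskip
\noindent\textbf{Notation and conventions.}\quad
Let $\F_q$ be the constant field of $F$, let $F_\infty$ be the completion at
$\infty$, and let $\C_\infty$ be the completed algebraic closure of
$F_\infty$. We write $L\subset\Fb$ for the separable and algebraic closures of
$F$ in $\C_\infty$, and $|\gota|=\#(A/\gota)$. Closed subsets and irreducible
components are taken over $\Fb$. The rank of an abelian group $\Xi$ is
$\dim\Xi\otimes\Q$.

Put $\Omega=\PP^1(\C_\infty)-\PP^1(F_\infty)$. A \emph{Drinfeld modular curve}
is the affine curve over $\Fb$ uniformized by the quotient of $\Omega$ by a
congruence subgroup of $\GL_2(F)$. Its CM points are the images of those $z$
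for which $F(z)/F$ is separable quadratic. A \emph{modular curve in}
$\prod_{i\in I}X_i$ is the image of a map $z\mapsto([g_iz])_{i\in I}$ with
$g_i\in\PGL_2(F)$. A \emph{special subvariety} of $\prod X_i$ is, up to the
order of the coordinates, a product of CM points and of such modular curves.

\section{Jets and Drinfeld modular curves}

\subsection{Jets}

\subsubsection{Prolongations}
We refer to \cite{ms} for this construction. Fix $t\in F$ which is not a
$p$-th power, and fix $N=p^e$ with $e\ge0$. If $E$ is separable algebraic over
$F$ or over $F_\infty$, every element of $E$ is uniquely a sum
$\sum_{i<N}a_i^Nt^i$ with $a_i\in E$. The formula
\begin{equation}\label{e:theta}
\theta\Bigl(\sum_{i<N}a_i^Nt^i\Bigr)=\sum_{i<N}a_i^N(t+\eps)^i
\end{equation}
defines a ring homomorphism $\theta\colon E\to E[\eps]/(\eps^N)$. It is
compatible with inclusions and with $F$-automorphisms, and it is continuous
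when $E$ is a local field.

Let $X$ be a scheme of finite type over $E$. Its \emph{jet scheme} $JX$ is the
$E$-scheme whose $R$-points are the morphisms $\Spec R[\eps]/(\eps^N)\to X$
lying over $\theta$. There is a projection $JX\to X$, and composition with
$\theta$ gives a section on points
\[
\nabla\colon X(E)\rightarrow JX(E).
\]
Both $J$ and $\nabla$ are functorial and commute with products and with the
Galois action. We shall use three further properties.
\begin{itemize}
\item If $X\subset\A^m$ is defined by equations of degree at most $d$, then so
is $JX\subset\A^{mN}$.
\item If $X'\to X$ is \'etale, then $JX'=X'\times_XJX$.
\item If $X$ is smooth and geometrically irreducible of dimension $d$, then so
is $JX$, of dimension $Nd$, and the fibers of $JX\to X$ are affine spaces.
\end{itemize}

\begin{lem}\label{l:dense}
Let $X$ be smooth and geometrically irreducible over $E$.
\begin{enumerate}
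\item If $E=L$, then $\nabla X(L)$ is Zariski dense in $JX$.
\item If $E$ is finite separable over $F_\infty$ and the closure of
$U\subseteq X(E)$ in the analytic topology has nonempty interior, then
$\nabla U$ is Zariski dense in $(JX)_{\C_\infty}$.
\end{enumerate}
\end{lem}

\begin{proof}
In (2) we may assume that $U$ is open, since $\nabla$ is continuous. \'Etale
coordinates reduce both statements to affine space, and hence to $\A^1$. The
elements $(t+\eps)^i$, $i<N$, form a basis of $E[\eps]/(\eps^N)$. By
\eqref{e:theta}, in the corresponding coordinates on $J\A^1$ the set in
question contains a product of $N$ infinite sets.
\end{proof}

\subsubsection{Jets of semiabelian varieties}
Let $Q$ be a semiabelian variety over $L$. Then $JQ$ is a smooth connected
commutative group and $\nabla$ is a homomorphism. Let $\calh_Q\subseteq JQ$ be
the image of multiplication by $N$. It is a closed subgroup containing
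$\nabla(N\cdot Q(L))$. We write $\gotm_x$ for the maximal ideal at a point $x$.

\begin{lem}\label{l:group}
Let $V$ be smooth and irreducible over $L$, and let $\psi\colon V\to Q$ be an
$L$-morphism. If $J\psi$ maps $JV$ into a coset of $\calh_Q$, then
$\psi^*\gotm_{\psi(v)}\subseteq\gotm_v^N$ for every $v\in V(L)$.
\end{lem}

\begin{proof}
Let $U$ be the kernel of $JQ\to Q$. Multiplication by $N$ on $Q$ factors
through the $e$-fold relative Frobenius, so $[N]^*\gotm_0\subseteq\gotm_0^N$.
Thus $N$ kills $U$, and $\dim\calh_Q\le\dim Q$. Since $\calh_Q$ maps onto $Q$,
the group $\calh_Q\cap U$ is finite. The fiber of $JV$ over $v$ is connected
and maps into a coset of this finite group, so $J\psi$ is constant on it.

Let $w\in\gotm_{\psi(v)}$. Expand $\psi^*w$ in local parameters at $v$, and
suppose that its lowest nonzero homogeneous term $P$ has degree $d<N$. For
$y\in\Fb^{\dim V}$, consider the point of the fiber which sends the parameters
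to $\eps y$. It sends $\psi^*w$ to $\eps^dP(y)+O(\eps^{d+1})$. This depends on
$y$, a contradiction.
\end{proof}

\subsubsection{Degrees}\label{s:degrees}
The degree of a closed set $Z\subseteq\A^m$ is the sum of the degrees of its
components. By \cite{heintz}, it is submultiplicative for intersections and
products, and it does not increase on taking the closure of a linear
projection. A set defined by equations of degree at most $d$ has degree at
most $d^m$.

Suppose that $Z$ is equidimensional. The equations of its general linear
projections to hypersurfaces have degree at most $\deg Z$. They define $Z$,
and they generate its ideal at each smooth point. The Jacobian criterion
therefore gives $\deg\Sing Z\le(m\deg Z)^m$.

\subsection{Drinfeld modular curves}

For background we refer to \cite{drinfeld,gekeler,breuer2}. Fix a nonzero
proper ideal $\gotn\subset A$, and put
\[
\Gamma=\ker\bigl(\GL_2(A)\to\GL_2(A/\gotn)\bigr)\subset\SL_2(A).
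\]
Let $k\subset F_\infty$ be the ray class field of $F$ modulo $\gotn$ in which
$\infty$ splits completely. The curve $Y=\Gamma\backslash\Omega$ is a
geometric component of the fine moduli scheme of level $\gotn$. It is smooth,
affine and defined over $k$, and we fix an affine embedding over $k$. The
uniformization $\pi\colon\Omega\to Y$ is \'etale and defined over $F_\infty$,
and $\pi(z)$ corresponds to the lattice $Az+A$. Conjugates and Galois
stability refer to $\Gal(L/k)=\Aut(\Fb/k)$.

Until the end of Section~\ref{s:jetsCM}, the letter $c$ and the implied
constants denote positive numbers which depend only on $Y$, $n$ and $N$, and
which may change from line to line.

\subsubsection{Special subvarieties}
Let $S\subseteq Y^n$ be special, and let $I_0$ contain one index from each of
its modular curve factors. Then $S$ is the image of an irreducible $L$-variety
$\widetilde S$ which is finite \'etale over $Y^{I_0}$. Every point of $S(L)$
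lifts to $\widetilde S(L)$. By Lemma~\ref{l:dense}, the Zariski closure
\[
\widehat S:=\overline{\nabla S(L)}\subseteq JY^n
\]
is the image of $J\widetilde S$. It is irreducible and finite over
$JY^{I_0}$. In particular,
\begin{equation}\label{e:criterion}
\text{a subset of $\widehat S$ with dense image in $JY^{I_0}$ is dense in
$\widehat S$.}
\end{equation}

\subsubsection{Complexity}
Let $x$ be a CM point whose endomorphism ring is the order
$\calo=A+\gotf\calo_K$ in $K$. Following \cite{breuer2}, put
$H(\calo)=q^{g_K}|\gotf|$, where $g_K$ is the genus of $K$. Weil's bound and
the conductor formula give
\begin{equation}\label{e:class}
\#\Pic(\calo)\gg H(\calo)^{1/2};
\end{equation}
see \cite[Section~2.1]{breuer2}, whose proof applies to separable $K$ in every
characteristic. Only finitely many CM points have bounded $H(\calo)$, since a
separable quadratic extension of bounded genus has bounded discriminant.

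The \emph{level} of $g\in\PGL_2(F)$ is the ideal $(\det g)\mathfrak c^{-2}$,
where $\mathfrak c$ is generated by the entries of a matrix representing $g$.
It depends only on the modular curve $\{(\pi(z),\pi(gz))\}\subset Y^2$, and
there are finitely many such curves of each level. The \emph{levels} of a
special $S\subseteq Y^n$ are the levels of the modular curves obtained by
projecting $S$ to two coordinates. Let $\Delta(S)$ be the maximum of $3$, of
the norms of these levels, and of $H(\calo)$ for the constant coordinates of
$S$. Only finitely many special $S$ have bounded $\Delta(S)$.

\begin{lem}\label{l:complexity}
If the union of the conjugates of $S$ has degree $D$, then $\Delta(S)\ll D^2$.
\end{lem}

\begin{proof}
A constant coordinate with order $\calo$ has $\gg\#\Pic(\calo)$ conjugates by
the theory of complex multiplication \cite{hayes}. So $H(\calo)\ll D^2$ by
\eqref{e:class}.

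Suppose that $S$ projects onto the curve attached to $g$, of level $\gota$.
This curve has degree at most $D$, and its general fiber over the first
coordinate has $[\Gamma:\Gamma\cap g^{-1}\Gamma g]$ points. Since $\SL_2(A)$
acts transitively on $\PP^1(A/\gota)$, this index is at least
$|\gota|/[\SL_2(A):\Gamma]$. Hence $|\gota|\ll D$.
\end{proof}

\begin{lem}\label{l:prime}
Let $R\ge2$. Let $K_1,\dots,K_s$, with $s\le n$, be separable quadratic
extensions of $F$ of genus at most $R$, and let $\gota\ne0$ be an ideal with
$\log|\gota|\le R$. There is a prime $\ell\nmid\gota\gotn$ of $A$ which splits
completely in $kK_1\cdots K_s$ and satisfies $R<|\ell|\le R^c$.
\end{lem}

\begin{proof}
The compositum is Galois over $F$ of bounded degree, and it has genus $O(R)$
by Castelnuovo's inequality. Let $d$ be a multiple of the degree of its
constant field over $\F_q$. By Weil's bound, at least $cq^d/d-O(Rq^{d/2})$
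places of $F$ of degree $d$ split completely in it. Only $O(R)$ places divide
$\gota\gotn\infty$, so it suffices to take for $q^d$ a large enough power
of~$R$, up to a bounded factor.
\end{proof}

\subsubsection{Hecke correspondences}\label{s:hecke}
Let $\ell\nmid\gotn$ be a prime which splits completely in $k$. Then
$\ell=(l)$ with $l\equiv1\bmod\gotn$. Let $Y_\ell$ be the $k$-curve
classifying pairs $(x,C)$, where $x\in Y$ and $C\subset x[\ell]$ is a
submodule isomorphic to $A/\ell$. The maps
\[
\pi_1(x,C)=x,\qquad\pi_2(x,C)=x/C,
\]
where $x/C$ carries the induced level structure, are finite \'etale maps
$Y_\ell\to Y$ of degree $|\ell|+1$. The geometric monodromy group of $\pi_1$
is $\PSL_2(A/\ell)$, acting on $\PP^1(A/\ell)$. We call the passage from $x$
to $x/C$ an \emph{$\ell$-step}.

Let $T_\ell\subset JY\times JY$ be the image of $JY_\ell$. It is closed,
Galois stable and finite over both factors. Moreover
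\begin{equation}\label{e:degT}
\deg T_\ell\le|\ell|^c.
\end{equation}
Indeed, the image of $Y_\ell$ in $Y^2$ has degree $O(|\ell|)$, and $T_\ell$ is
the closure of the jet scheme of its smooth locus. By
Section~\ref{s:degrees}, it is thus a component of a set defined by equations
of degree $O(|\ell|)$.

\subsubsection{Frobenius at a CM point}\label{s:frob}
Keep $\ell$ as above, and let $\sigma\in\Gal(L/k)$ be a Frobenius element at a
place of $L$ above $\ell$. Let $x=\pi(z_0)$ be a CM point with order
$\calo\subset K$. We say that $\ell$ is \emph{split at $x$} if it splits in
$K$ and is prime to the conductor of $\calo$. In this case $\sigma$ fixes $K$,
and the place determines a prime $\gotl$ of $\calo$ above $\ell$. By the main
theorem of complex multiplication \cite{hayes}, we have $x\in Y(L)$ and
\begin{equation}\label{e:cm}
\sigma x=x/x[\gotl].
\end{equation}

At the point $(x,x[\gotl])$, the maps $\pi_1$ and $\pi_2$ define an
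isomorphism $h_x$ from the formal neighborhood of $x$ to that of $\sigma x$.
For $m\ge1$ with $\sigma^mx=x$, put
\[
g_{x,m}=h_{\sigma^{m-1}x}\circ\dots\circ h_{\sigma x}\circ h_x.
\]
This automorphism sends a deformation of $x$ to its quotient by the
deformation of $x[\gotl^m]$. Since $x/x[\gotl^m]=x$, the ideal $\gotl^m$ has a
generator $\alpha$ such that $g_{x,m}$ lifts to the M\"obius transformation
given by multiplication by $\alpha^{-1}$ on $Fz_0+F$. This transformation
fixes $z_0$ and its conjugate $\bar z_0$. In the local coordinate
$u=(z-z_0)/(z-\bar z_0)$ we therefore have
\begin{equation}\label{e:multiplier}
g_{x,m}\colon u\mapsto\lambda u,\qquad\lambda=(\alpha/\bar\alpha)^{\pm1}.
\end{equation}
Note that $\lambda$ has valuation $\pm m$ at every place above $\ell$.

\subsubsection{Two density statements}

\begin{lem}\label{l:orbit}
Let $x\in Y$ be a CM point. There is a set $\calr\subset Y(L)$ such that
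$\nabla\calr$ is dense in $JY$, and each point of $\calr$ is reached from $x$
by exactly $m$ $\ell$-steps, for every sufficiently large even $m$.
\end{lem}

\begin{proof}
Write $x=\pi(z_0)$ and $E=F_\infty(z_0)$. Let $\Gamma'$ be the kernel of
$\SL_2(A[1/l])\to\SL_2(A/\gotn)$, and put $\calr=\pi(\Gamma'z_0)$. For
$\gamma\in\Gamma'$ and large $a$, the rows of $l^{-a}\gamma$ span a lattice
which contains $A^2$ with index $|\ell|^{2a}$. Since
$l^{-a}\gamma\equiv1\bmod\gotn$, the point $\pi(\gamma z_0)$ is reached in
$2a$ steps.

By strong approximation $\Gamma'$ is dense in $\SL_2(F_\infty)$. The image of
the differential of the orbit map $\SL_2(F_\infty)\to E$ at the identity is
spanned by $1,2z_0,z_0^2$. These span $E$, because $E/F_\infty$ is separable
quadratic. So the orbit of $z_0$ is open in $E$, and its image is open in
$Y(E)$. Now apply Lemma~\ref{l:dense}(2).
\end{proof}

\begin{lem}\label{l:splitdense}
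Let $S\subseteq Y^n$ be special. Suppose that $\ell$ is prime to the levels of
$S$ and split at its constant coordinates. Let $\calp$ be the set of CM points
of $S$ at all of whose coordinates $\ell$ is split. Then $\nabla\calp$ is
dense in $\widehat S$.
\end{lem}

\begin{proof}
Choose a separable quadratic $K/F$ in which $\ell$ splits and $\infty$ does
not. By weak approximation, the $z\in K$ such that $Az+A$ and $\calo_K$ have
the same completion at $\ell$ are dense in $KF_\infty$. The prime $\ell$ is
split at each such $\pi(z)$, and these points have dense jets by
Lemma~\ref{l:dense}(2). It is also split at $\pi(gz)$ whenever the level of
$g$ is prime to $\ell$. We conclude by \eqref{e:criterion}.
\end{proof}

\section{Relations among CM points}

\subsection{Jets of CM points}\label{s:jetsCM}

\subsubsection{Curves with a local symmetry}
We keep the notation of Section~\ref{s:frob}.

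\begin{lem}\label{l:curve}
Let $C\subset Y^2$ be an irreducible curve on which both coordinates are
nonconstant. Let $(x_1,x_2)\in C$ be a CM point fixed by $\sigma^m$, with
$\ell$ split at $x_1$ and $x_2$. If a formal branch of $C$ at this point is
stable under $(g_{x_1,m},g_{x_2,m})$, then $C$ is a modular curve.
\end{lem}

\begin{proof}
Let $I\subset\C_\infty[\![u_1,u_2]\!]$ be the prime ideal of the branch, in
the coordinates of \eqref{e:multiplier}. It is stable under
$(u_1,u_2)\mapsto(\lambda_1u_1,\lambda_2u_2)$. Take a nonzero element of $I$,
and keep only those of its terms $u_1^au_2^b$ for which
$\lambda_1^a\lambda_2^b$ has a given value. By linear algebra the resulting
series lies in $I+(u_1,u_2)^r$ for all $r$, hence in $I$. So $I$ contains a
nonzero series $P$, any two of whose exponents differ by an element of
\[
\{(a,b)\in\Z^2:\lambda_1^a\lambda_2^b=1\}.
\]
Taking the valuation at a place above $\ell$, we see that this group lies in
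$\Z(1,1)$ or in $\Z(1,-1)$. In the first case $P$ is a monomial times a unit,
which is impossible since $u_1,u_2\notin I$. In the second case $P$ is
homogeneous, so $I$ contains $u_2-\mu u_1$ for some $\mu\ne0$. We obtain
$\delta\in\PGL_2(\C_\infty)$ such that
\begin{equation}\label{e:graph}
(\pi(z),\pi(\delta z))\in C
\end{equation}
for all $z$ in a disk. The space $\Omega\cap\delta^{-1}\Omega$ is the
complement of a compact subset of $\PP^1$, so it is connected, and
\eqref{e:graph} holds on all of it.

It remains to show that $\delta\in\PGL_2(F)$, for which we argue as in
\cite[Section~3.1]{bns}. By Baire's theorem, $\C_\infty$ is not a countable
union of compact sets. So we can choose $z\in\Omega$ such that
$\delta\Gamma z\subset\Omega$, and such that $\delta z$ has trivial stabilizer
in the subgroup of $\PGL_2(\C_\infty)$ generated by $\Gamma$ and
$\delta\Gamma\delta^{-1}$. The points $\pi(\delta\gamma z)$, for
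$\gamma\in\Gamma$, lie in one finite fiber of $C$. If $\gamma$ and $\gamma'$
give the same point, then $\delta\gamma'\gamma^{-1}\delta^{-1}\in\Gamma$.
Hence $\Gamma\cap\delta^{-1}\Gamma\delta$ has finite index in $\Gamma$.

For each $\xi\in\PP^1(F)$, this subgroup contains a nontrivial unipotent
element fixing $\xi$. Then $\delta\xi$ is the fixed point of a nontrivial
unipotent element of $\Gamma\subset\SL_2(A)$, so $\delta\xi\in\PP^1(F)$.
Taking $\xi=0,1,\infty$ gives $\delta\in\PGL_2(F)$.
\end{proof}

\subsubsection{Enlarging a special subvariety}

\begin{prop}\label{p:enlarge}
Let $Z\subseteq JY^n$ be closed and Galois stable, and let $S\subseteq Y^n$ be
special with $\widehat S\subseteq Z$. There is a special $S'\supseteq S$ such
that
\[
\widehat{S'}\subseteq Z\qquad\text{and}\qquad
\Delta(S')\le\bigl(\deg Z+\log\Delta(S)\bigr)^c.
\]
\end{prop}

\begin{proof}
We shrink $Z$ until one branch of a Hecke correspondence preserves it, and
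then show that its image in $Y^n$ provides $S'$.

\proofstep{Intersecting with Hecke translates}
Replace $Z$ by the union of the conjugates of a component containing
$\widehat S$. By Lemma~\ref{l:prime} there is a prime $\ell$ as in
Section~\ref{s:hecke}, prime to the levels of $S$ and split at its constant
coordinates, with
\begin{equation}\label{e:ell}
\max\{13,\deg Z\}<|\ell|\le\bigl(\deg Z+\log\Delta(S)\bigr)^c.
\end{equation}
Regard $T_\ell^n$ as a subset of $JY^n\times JY^n$. Let $T'$ be the union of
those components of $T_\ell^n\cap(Z\times JY^n)$ which are not contained in
$Z\times Z$, and put
\[
Z^\flat=\Sing Z\ \cup\ \pr_1\bigl(T'\cap(Z\times Z)\bigr).
\]
Since $T_\ell^n$ is finite over $JY^n$, the set $Z^\flat$ is closed and
$\dim Z^\flat<\dim Z$. It is Galois stable. By Section~\ref{s:degrees},
\eqref{e:degT} and \eqref{e:ell}, its degree is at most
$(\deg Z+\log\Delta(S))^c$.

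If $\widehat S\subseteq Z^\flat$, we replace $Z$ by $Z^\flat$ and start again
with a new prime. This happens at most $nN$ times, which only changes the
constant $c$ in the statement. We may thus assume that
$\widehat S\not\subseteq Z^\flat$.

\proofstep{The Frobenius branch}
By Lemma~\ref{l:splitdense} there is $x=(x_1,\dots,x_n)\in\calp$ with
$\nabla x\notin Z^\flat$. Then $Z$ is smooth at $\nabla x$, and its unique
component $Z_0$ through $\nabla x$ contains $\widehat S$. The inverse image of
$Z$ under $J\pi_1\colon JY_\ell^n\to JY^n$ is finite \'etale over $Z$. Let
$\widetilde Z$ be its unique component through
\[
\tilde x=\nabla\bigl((x_i,x_i[\gotl_i])_{1\le i\le n}\bigr).
\]
The image of $\widetilde Z$ in $JY^n\times JY^n$ has dimension $\dim Z$, so it
is a component of $T_\ell^n\cap(Z\times JY^n)$. By \eqref{e:cm} it contains
$(\nabla x,\sigma\nabla x)\in Z\times Z$. As $\nabla x\notin Z^\flat$, this
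component does not occur in $T'$, and so it lies in $Z\times Z$. Therefore
$J\pi_2(\widetilde Z)=\sigma Z_0$. Conjugating, we obtain
\begin{equation}\label{e:chain}
J\pi_1(\sigma^a\widetilde Z)=\sigma^aZ_0,\qquad
J\pi_2(\sigma^a\widetilde Z)=\sigma^{a+1}Z_0\qquad\text{for all }a\ge0.
\end{equation}

Fix an even $m>0$ with $\sigma^mx=x$, so that also $\sigma^mZ_0=Z_0$. At each
point $\sigma^a\tilde x$, the \'etale maps $J\pi_1$ and $J\pi_2$ define an
isomorphism between the formal germs of $Z$ at $\sigma^a\nabla x$ and
$\sigma^{a+1}\nabla x$. Since $\sigma$ fixes the CM fields of the $x_i$, it
lies over $(h_{\sigma^ax_i})_i$. Composing for $a=0,\dots,m-1$ gives an
automorphism of the formal germ of $Z_0$ at $\nabla x$ which lies over
$(g_{x_i,m})_i$.

\proofstep{The special subvariety}
Let $W\subseteq Y^n$ be the closure of the image of $Z_0$. A coordinate which
is constant on $W$ equals the CM point $x_i$. Call two of the remaining
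indices equivalent if the corresponding coordinates are algebraically
dependent on $W$, and let $I_0$ be a set of representatives.

Let $i\ne i'$ be equivalent, and let $C$ be the closure of the projection of
$W$ to these two coordinates. The smooth germ of $Z_0$ at $\nabla x$ maps
nonconstantly into a unique formal branch of $C$. By the previous step this
branch is stable under $(g_{x_i,m},g_{x_{i'},m})$, so $C$ is modular by
Lemma~\ref{l:curve}. For each equivalence class $I$, the closure of the
projection of $W$ to $Y^I$ is therefore a component of a fiber product over
$Y$ of modular curves, and is itself modular. Let $S'$ be the product of these
curves and of the constant coordinates. Then
\[
S\subseteq W\subseteq S'.
\]

\proofstep{Monodromy}
We claim that the finite map
\begin{equation}\label{e:surj}
\widetilde Z\rightarrow Z_0\times_{Y^{I_0}}Y_\ell^{I_0}
\end{equation}
is surjective. It suffices to show that its target is irreducible. Let
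$\Pi\subseteq\PSL_2(A/\ell)^{I_0}$ be the monodromy group of the target over
the function field of $Z_0$.

Let $I\subseteq I_0$ have at most two elements. Then $Z_0\to Y^I$ is dominant,
and its general fiber has at most $\deg Z$ components by B\'ezout's
inequality. So the image of $\Pi$ in $\PSL_2(A/\ell)^I$ has index at most
$\deg Z$. For $|\ell|>11$, the group $\PSL_2(A/\ell)$ is simple and has no
proper subgroup of index at most $|\ell|$. By \eqref{e:ell}, the image of
$\Pi$ is therefore the whole of $\PSL_2(A/\ell)^I$. A subgroup of a finite
product of perfect groups which surjects onto each factor and each pair of
factors is the whole product \cite[Lemma~3.3]{ribet}. This proves the claim.

\proofstep{Filling the jets of $S'$}
Let $y\in Y^n(L)$ satisfy $\nabla y\in\sigma^aZ_0$, and prescribe an
$\ell$-step from $y_i$ for each $i\in I_0$. By the conjugate of
\eqref{e:surj}, some point of $\sigma^a\widetilde Z$ lies over these data. As
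$\pi_1$ is \'etale, this point is $\nabla\tilde y$ for some
$\tilde y\in Y_\ell^n(L)$. By \eqref{e:chain}, the point $y'=\pi_2(\tilde y)$
satisfies $\nabla y'\in\sigma^{a+1}Z_0$, and it has the prescribed
coordinates in $I_0$.

Let $\calr_i$ be the set attached to $x_i$ by Lemma~\ref{l:orbit}. Start from
$x$ and take a number of steps which is a large multiple of $m$. We see that
every element of $\prod_{i\in I_0}\calr_i$ is the projection of some
$y\in Y^n(L)$ with $\nabla y\in Z_0$. Such a $y$ lies in $W\subseteq S'$, so
$\nabla y\in\widehat{S'}\cap Z_0$. By \eqref{e:criterion} we conclude that
$\widehat{S'}\subseteq Z_0$.

In particular $S'=W$. The union of the conjugates of $S'$ is thus the closure
of a linear projection of $Z$, and Lemma~\ref{l:complexity} gives
$\Delta(S')\ll(\deg Z)^2$.
\end{proof}

\begin{cor}\label{c:jets}
\leavevmode
\begin{enumerate}
\item Let $V$ be an irreducible $L$-variety, \'etale over $Y^d$, and let
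$Z\subsetneq JV$ be closed. The CM points $v\in V$ with $\nabla v\in Z$ are
not Zariski dense in $V$.
\item An irreducible subvariety of $Y^n$ in which the CM points are Zariski
dense is special.
\end{enumerate}
\end{cor}

\begin{proof}
Let $Z'\subseteq JY^n$ be closed and Galois stable. If $S$ is maximal among
the special subvarieties with $\widehat S\subseteq Z'$, then
Proposition~\ref{p:enlarge} gives $\Delta(S)\le(\deg Z'+\log\Delta(S))^c$. So
$\Delta(S)$ is bounded, and there are finitely many such $S$. Together they
contain every CM point $x$ with $\nabla x\in Z'$.

For (1), note that the CM points of $V$ lie in $V(L)$. Take $n=d$, and let
$Z'$ be the union of the conjugates of the closure of the image of $Z$. Then
$\dim Z'<Nd$, so none of the $S$ is $Y^d$. For (2), take $N=1$ and let $Z'$ be
the union of the conjugates of the subvariety. The subvariety lies in one of
the $S\subseteq Z'$, and equals it for reasons of dimension.
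\end{proof}

For odd $p$, part (2) is Breuer's theorem \cite{breuer2}.

\subsection{Descent modulo a power of \texorpdfstring{$p$}{p}}\label{s:descent}

In this part $V$ is an irreducible variety over $\Fb$, the morphism
$f\colon V\to Y^d$ is dominant with finite fibers, $G$ is a torus or an
abelian variety, and $\varphi\colon V\to G$ is a morphism.

\subsubsection{Removing inseparability}

\begin{lem}\label{l:model}
After shrinking $V$, there exist a variety $V_1$ over $L$ which is \'etale
over $Y^d$, a torus or abelian variety $G_1$ over $L$, and an $L$-morphism
$\varphi_1\colon V_1\to G_1$, together with a bijective $Y^d$-morphism
$V\to V_1$ and a bijective isogeny $G\to G_1$ over $\Fb$ which carry $\varphi$
to $\varphi_1$.
\end{lem}

\begin{proof}
The separable closure of $L(Y^d)$ in $\Fb(V)$ is finite over $L(Y^d)$. Write
it as $L(V_1)$, with $V_1$ \'etale over $Y^d$. The extension $\Fb(V)/L(V_1)$
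is purely inseparable, so $V\to V_1$ is bijective after shrinking. For large
$b$, the Frobenius twist $G_1=G^{(p^b)}$ is defined over $L$, and the image of
$\varphi\in G(\Fb(V))$ under the $b$-fold Frobenius has its coordinates in
$L(V_1)$. Take this image for $\varphi_1$.
\end{proof}

\subsubsection{Reduction to finitely many equations}
We use the following theorem of Lenstra, Oort and Zarhin \cite{loz}: over any
field, the abelian subvarieties of an abelian variety $G$ form finitely many
orbits under $\Aut(G)$. The same holds for the subtori of $\G_m^r$, by the
theory of elementary divisors.

\begin{prop}\label{p:descent}
Suppose that $\varphi(V)$ lies in no coset of a proper algebraic subgroup of
$G$, and let $\Xi\subset G(\Fb)$ have finite rank. Then the CM points $v\in V$
such that $\varphi(v)\in\Xi+B$ for some algebraic subgroup $B\ne G$ are not
Zariski dense in~$V$.
\end{prop}

\begin{proof}
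By Lemma~\ref{l:model} we may assume that $V$, $G$ and $\varphi$ are defined
over $L$ and that $f$ is \'etale. The endomorphisms and the semiabelian
subvarieties of $G$ are then defined over $L$ too, because $\Fb/L$ is purely
inseparable. Enlarge $\Xi$ so that it contains the torsion and is stable under
the finitely generated group $\End(G)$. It is then enough to consider
connected reduced subgroups $B$.

\proofstep{Choice of $N$}
By hypothesis, for some $r$ the map
\[
s\colon V^{2r}\rightarrow G,\qquad
(v_1,\dots,v_{2r})\mapsto\sum_i(-1)^i\varphi(v_i)
\]
is dominant. Choose $\mathbf v\in V^{2r}(L)$ at which $s$ is flat. Then $s^*$
is injective on the completed local ring at $s(\mathbf v)$. By Chevalley's
lemma, a descending chain of ideals with zero intersection in a complete
Noetherian local ring is eventually contained in any given power of the
maximal ideal. So we can choose $N=p^e$ with
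\begin{equation}\label{e:chevalley}
(s^*)^{-1}\bigl(\gotm_{\mathbf v}^N\bigr)\subseteq\gotm_{s(\mathbf v)}^2.
\end{equation}

Let $\rho\colon G\to Q$ be any smooth surjective homomorphism over $L$ with
$Q\ne0$, and put $\psi=\rho\circ\varphi$. We claim that
\begin{equation}\label{e:nontrivial}
J\psi(JV)\text{ lies in no coset of }\calh_Q.
\end{equation}
Otherwise Lemma~\ref{l:group}, applied to each coordinate of $\mathbf v$,
gives $(\rho s)^*\gotm_{\rho s(\mathbf v)}\subseteq\gotm_{\mathbf v}^N$. By
\eqref{e:chevalley} the differential of $\rho$ then vanishes at
$s(\mathbf v)$, contradicting smoothness. Note that $N$ does not depend
on~$\rho$.

\proofstep{Finitely many congruences}
Let $B_1,\dots,B_h$ represent the $\Aut(G)$-orbits of proper semiabelian
subvarieties, and let $\rho_\nu\colon G\to Q_\nu=G/B_\nu$ be the quotient
maps. These are smooth. Put $\Xi_\nu=\rho_\nu(\Xi)\cap Q_\nu(L)$. If $v$ is a
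point as in the statement, then $v\in V(L)$, and
\[
\rho_\nu\beta\varphi(v)\in\Xi_\nu
\]
for some $\nu$ and some $\beta\in\Aut(G)$.

The group $\Xi_\nu$ has finite rank and finite $p$-torsion, so
$\Xi_\nu/N\Xi_\nu$ is finite. The group $\End(G)/N\End(G)$ is finite too, and
the class of $\rho_\nu\beta\varphi(v)$ modulo $N\cdot Q_\nu(L)$ depends only
on the class of $\beta$. Hence $v$ satisfies one of finitely many conditions
\[
\psi(v)\in\xi+N\cdot Q_\nu(L),
\]
where $\psi=\rho_\nu\beta\varphi$ with $\beta\in\Aut(G)$, and
$\xi\in Q_\nu(L)$. Such a condition implies
\[
\nabla v\in(J\psi)^{-1}\bigl(\nabla\xi+\calh_{Q_\nu}\bigr).
\]
By \eqref{e:nontrivial} this is a proper closed subset of $JV$, and
Corollary~\ref{c:jets}(1) completes the proof.
\end{proof}

\subsection{Independence}

\subsubsection{The structure of relations}

\begin{proof}[Proof of Theorem~\ref{A}]
Choose $\gotn$ so that $Y$ covers every $X_i$. The projection
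$V\times_{\prod X_i}Y^n\to V$ is finite and surjective, and it respects CM
points and special subvarieties. We may therefore assume that $X_i=Y$ for
all~$i$.

Let $W\subseteq V$ be irreducible and closed, with dense CM points. It is
special by Corollary~\ref{c:jets}(2), and it has a dominant map with finite
fibers to $Y^d$, for $d=\dim W$, given by some of the coordinates. Let $G_W$
be the connected algebraic subgroup generated by $\varphi(W)-\varphi(W)$. Call
a CM point $v\in W$ \emph{exceptional} if $\varphi(v)\in\Xi+B$ for some $B$
not containing $G_W$.

\proofstep{The exceptional points are not dense}
Fix $v_0\in W$ and put $\Xi_1=\Xi+\Z\varphi(v_0)$. Let $v$ and $B$ be as in
the definition. The group $G/B$ is isogenous to a product of copies of $\G_m$
and of simple abelian varieties. So there is a homomorphism $u\colon G\to Q$,
with $Q$ such a factor, which kills $B$ and is nonzero on $G_W$. It factors
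through the projection of $G$ to its toric part or to its abelian part. Let
$G'$ be the image of $G_W$ under this projection, and let
$\varphi'\colon W\to G'$ be induced by $\varphi-\varphi(v_0)$. There are at
most two possibilities for $(G',\varphi')$, and $\varphi'(W)$ lies in no
proper coset.

The restriction of $u$ to $G'$ is surjective, so there is
$u'\colon Q\to G'$ with $uu'=[a]$ for some $a\ge1$. We have
$u\varphi'(v)\in u(\Xi_1)$, and $u$ kills $a\varphi'(v)-u'u\varphi'(v)$.
Therefore
\[
\varphi'(v)\in\Xi'+\ker(au|_{G'}),
\]
where $\Xi'$ is the division hull of the group generated by
$\Hom(G,G')\cdot\Xi_1$. The group $\Xi'$ has finite rank and does not depend
on $u$. Proposition~\ref{p:descent} now shows that the exceptional points are
not dense.

\proofstep{Induction}
Start with the components of the closure of the set of CM points of $V$. For
each variety $W$ obtained, adjoin the components of the closure of its set of
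exceptional points. The dimension drops at each stage, so we obtain a finite
list of special subvarieties.

Given $v$ and $B$ as in the statement, let $W$ be a member of the list of
least dimension containing $v$. Then $v$ is not exceptional in $W$. Hence
$G_W\subseteq B$, and $\varphi(W)\subseteq\varphi(v)+B$.
\end{proof}

\subsubsection{Correspondences and groups of finite rank}

\begin{proof}[Proof of Theorem~\ref{B}]
Fix $v_0\in V$, and let $G_0\ne0$ be the subgroup generated by
$\varphi(V)-\varphi(v_0)$. Choose a quotient $\rho\colon G_0\to Q$, where $Q$
is $\G_m$ or a nonzero abelian variety. Put
\[
\psi=\rho\circ(\varphi-\varphi(v_0)),\qquad
\Xi_1=\rho\bigl((\Xi+\Z\varphi(v_0))\cap G_0\bigr).
\]
The map $\psi$ is nonconstant, and the rank of $\Xi_1$ exceeds that of $\Xi$
by at most one. If $\sum m_i\varphi(v_i)\in\Xi$, then
$\sum m_i\psi(v_i)\in\Xi_1$.

For (1), apply Theorem~\ref{A} to $\psi^n\colon V^n\to Q^n$ and to the $n$-th
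power of the division hull of $\Xi_1$. Given a nontrivial relation, take for
$B$ the kernel of $(y_i)\mapsto\sum m_iy_i$. Then $(v_1,\dots,v_n)$ lies in
one of finitely many special subvarieties, and $\sum m_i\psi(v_i)$ is constant
on it. This subvariety is not $V^n$. So one of its coordinates is constant, or
two of them are linked by an isogeny of bounded degree. This defines $\Sigma$
and $M$.

For (2), we pass to a finite cover of $V$, remove finitely many points and
apply Lemma~\ref{l:model}. We may then assume that $V$ is \'etale over $Y$ and
that $\psi$ is defined over $L$. Choose $N=p^e$ so that
$\psi^*\gotm_{\psi(v)}\not\subseteq\gotm_v^N$ for some $v\in V(L)$. Apply
Lemma~\ref{l:group} and Corollary~\ref{c:jets}(1) to the map
$(v,v')\mapsto\psi(v)-\psi(v')$. We find that the pairs of CM points with
\[
\psi(v)\equiv\psi(v')\bmod N\cdot Q(L)
\]
lie in a proper closed subset of $V^2$. Hence, outside a fixed finite set,
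each class modulo $N\cdot Q(L)$ contains the images of a bounded number of CM
points. If $\Xi$ has rank $r$, then $\Xi_1\cap Q(L)$ meets at most
$N^{r+1+\dim Q}$ classes.
\end{proof}

\subsubsection{Heegner points}
The next proof uses the near disjointness of the ring class fields of distinct
quadratic fields, as do \cite{rs,wy,kuhne}. Its last step is the argument of
Boyd and Kisilevsky \cite{bk} on exponents of class groups.

\begin{proof}[Proof of Theorem~\ref{C}]
Let $x_1,\dots,x_n$ be CM points with distinct CM fields $K_1,\dots,K_n$, and
suppose that $\sum m_i\varphi(x_i)=0$ with $m_1\ne0$. Let $\calo_i\subset K_i$
be the endomorphism ring of the isogeny $x_i$. By the theory of complex
multiplication, $x_i$ is rational over the ring class field of $\calo_i$. This
field is Galois over $F$, and its Galois group $\Pic(\calo_i)$ over $K_i$ acts
freely on the orbit of $x_i$. It suffices to bound $H(\calo_1)$ in terms of
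$\varphi$ alone. Put $h=\#\Pic(A)$.

\proofstep{The characters of $\varphi(x_1)$}
Let $U_i\subset\cale(L)\otimes\C$ be the span of the $\Gal(L/F)$-orbit of
$\varphi(x_i)$. Then $U_1\subseteq\sum_{i>1}U_i$. Let $\chi$ be a character of
$\Pic(\calo_1)$ which occurs in $U_1$, and let
$\chi'(\mathfrak b)=\chi(\bar{\mathfrak b})$ be its conjugate. Since
$\mathfrak b\bar{\mathfrak b}$ is extended from $A$, we have
$(\chi\chi')^h=1$. If $\chi'=\chi$, then $\chi^{2h}=1$.

If $\chi'\ne\chi$, the representation of $\Gal(L/F)$ induced by $\chi$ is
irreducible of dimension two. It occurs in $U_1$, hence in some $U_i$ with
$i>1$. It is therefore also induced from $K_i$, and so it is isomorphic to its
twist by the quadratic character $\eta$ of $K_i/F$. As $K_i\ne K_1$, the
character $\eta$ is nontrivial on $\Gal(L/K_1)$. Thus $\chi'=\chi\eta$.

In both cases $\chi^{4h}=1$. Consequently
\[
\varphi(\tau^{4h}x_1)-\varphi(x_1)\ \text{ is torsion for every }
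\tau\in\Pic(\calo_1).
\]

\proofstep{The class group has bounded exponent}
The Galois group permutes the geometric components of $Y_0(\gota)$ through
$\Pic(A)$, so $x_1$ and $\tau^{4h}x_1$ lie on the same component. Apply
Theorem~\ref{B}(1) with $n=2$ to each component. Unless $x_1$ lies in a fixed
finite Galois stable set, every $\tau^{4h}x_1$ is linked to $x_1$ by an
isogeny of bounded degree. The number of such points is bounded. Hence
$\Pic(\calo_1)^{4h}$ has bounded order, and $\Pic(\calo_1)$ is killed by an
integer $b\ge1$ depending only on $\varphi$.

\proofstep{The order has bounded height}
Write $H=H(\calo_1)$, and let $\gotf$ be the conductor of $\calo_1$. By
Lemma~\ref{l:prime} there is a prime $\ell\nmid\gotf$ with
$\ell\calo_1=\gotl\bar\gotl$, $\gotl\ne\bar\gotl$ and
$|\ell|\le(2+\log H)^c$. Write $\gotl^b=\alpha\calo_1$. Then $\alpha\notin F$,
and $\alpha$ has degree $b\deg\ell$ as a function on $K_1$. Castelnuovo's
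inequality gives $g_{K_1}\le2g_F+b\deg\ell$.

Moreover $\gotf$ divides the nonzero element $(\alpha-\bar\alpha)^2$ of $A$.
Since $K_1$ has only one place above $\infty$, this element has norm at most
$|\alpha\bar\alpha|=|\ell|^b$. Therefore
\[
H\ll|\ell|^{2b}\le(2+\log H)^{2bc},
\]
and $H$ is bounded.
\end{proof}

\subsubsection{Singular moduli}
Let $A=\F_q[T]$. Put $K=\F_{q^2}(T)$ and $\calo_K=\F_{q^2}[T]$. Recall that
$j$ is holomorphic on $\Omega$, and that a lattice has $j$-invariant zero if
and only if it is an $\calo_K$-module.

\begin{lem}\label{l:tree}
Let $g_1,\dots,g_r\in\GL_2(F)$, with $r\ge1$, be such that the functions
$j(g_iz)$ are distinct. Then at some point of $\Omega$ exactly one of them
vanishes.
\end{lem}

\begin{proof}
Let $\Lambda_i\subset F^2$ be spanned by the rows of $g_i$. Then $j(g_iz)$ is
the $j$-invariant of the image of $\Lambda_i$ under $(a,b)\mapsto az+b$. Every
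$F$-linear isomorphism $\iota\colon F^2\to K$ is a multiple of such a map,
with $z\in\Omega$. So it suffices to find $\iota$ for which exactly one
$\iota\Lambda_i$ is an $\calo_K$-module.

We first work in the Bruhat--Tits tree of homothety classes of
$A_\gotp$-lattices in $K_\gotp=K\otimes F_\gotp$. Call a vertex \emph{stable}
if it consists of $\calo_K$-modules. The stable vertices are those fixed by a
generator of $\F_{q^2}^\times$, so they form a subtree. The vertex
$[\calo_{K,\gotp}]$ has at most two stable neighbors, out of
$|\gotp|+1\ge3$.

Go through the finitely many primes $\gotp$ at which some $\Lambda_i$ differs
from $A^2$, starting with $I=\{1,\dots,r\}$. At each of them, choose an
endpoint $w$ of the finite subtree spanned by the classes of the
$\Lambda_{i,\gotp}$ with $i\in I$. Choose
$\iota_\gotp\colon F_\gotp^2\to K_\gotp$ which sends $w$ to
$[\calo_{K,\gotp}]$, and which sends the neighbor of $w$ in this subtree, if
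there is one, to an unstable vertex. For $i\in I$, the class of
$\iota_\gotp\Lambda_{i,\gotp}$ is then stable exactly when $\Lambda_{i,\gotp}$
has class $w$. Replace $I$ by the set of these indices. At all other primes
choose $\iota_\gotp$ with $\iota_\gotp A_\gotp^2=\calo_{K,\gotp}$.

The $\Lambda_i$ are pairwise nonhomothetic and $A$ is principal, so at the end
$I$ has one element. It is the only index whose lattice is stable at every
prime.

Identify $K$ with $F^2$, and regard $(\iota_\gotp)$ as an element of
$\GL_2(\A_f)$, where $\A_f$ is the ring of finite ad\`eles. Let $U$ be an open
subgroup stabilizing the completions of all the $\Lambda_i$. We have
$\A_f^\times=F^\times\widehat A^\times$, and the norm
$\widehat\calo_K^\times\to\widehat A^\times$ is onto because $K/F$ is
unramified. Strong approximation for $\SL_2$ then gives
\[
\GL_2(\A_f)=\widehat\calo_K^\times\cdot\GL_2(F)\cdot U.
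\]
The two outer factors do not affect stability, so the middle factor of
$(\iota_\gotp)$ is the required~$\iota$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
Apply Theorem~\ref{A} to $V=G=\G_m^n$ and to the $n$-th power of the division
hull of $\Xi$. Here $\varphi$ is the identity, and $f$ is the inclusion into
the $n$-th power of the $j$-line. A tuple as in the statement lies in one of
finitely many special subvarieties $W$, and its monomial
$\prod j_i^{m_i}$ is constant on $W$.

Suppose that $\dim W>0$. Restricting the monomial to a modular curve factor of
$W$, with index set $I$, we find that
\[
\prod_{i\in I}j(g_iz)^{m_i}
\]
is a nonzero constant. The functions $j(g_iz)$ are distinct, because the
coordinates of the tuple are. Since all the $m_i$ are nonzero,
Lemma~\ref{l:tree} shows that the product has a zero or a pole, a
contradiction. Hence $W$ is a point, and there are only finitely many tuples.
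\end{proof}

\end{document}
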